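\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title[Constant curvature curves with an area constraint]{Nonexistence of simple closed curves\\ of constant geodesic curvature\\ with an area constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Riemannian two-sphere need not contain a simple closed curve of constant geodesic curvature enclosing a prescribed fraction $t$ of its area. More generally, for every closed oriented surface, every $t\in\left]0,1\right[$ and every $N$, we find a $C^2$-open set of metrics for which every system of closed curves of constant curvature enclosing the fraction $t$ has more than $N$ components or more than $N$ crossings. The value of the curvature, the length and the Morse index are unrestricted.
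\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem $(\mathrm P_t)$}
Let $(M,g)$ be a closed, connected, oriented Riemannian surface. A \emph{multicurve} is a unit speed immersion $\gamma\colon S\to M$ of a nonempty finite disjoint union $S$ of oriented circles, which we call its \emph{components}. A \emph{crossing} is an unordered pair of distinct points of $S$ with the same image; tangencies are included.

Suppose that $\gamma$ is null-homologous over $\Z$, as is always the case on the sphere. The multiplicity of a $2$-chain bounded by $\gamma$ is a locally constant function $w\colon M\setminus\gamma(S)\to\Z$, the \emph{winding function}. It is unique up to an additive integer, so the \emph{enclosed fraction of area}
\[
a_g(\gamma)=\frac1{|M|_g}\int_Mw\dd A_g\ \in\R/\Z
\]
is well defined. If $\gamma$ is the oriented boundary of a domain $\Omega$, then $a_g(\gamma)=|\Omega|_g/|M|_g$.

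Given $t\in\left]0,1\right[$, Problem $(\mathrm P_t)$ asks for a null-homologous multicurve $\gamma$ and a number $c\in\R$ such that
\begin{equation}\label{eq:problem}
k_g(\gamma)\equiv c,\qquad a_g(\gamma)=t,
\end{equation}
where $k_g$ is the geodesic curvature with respect to the left normal.

The problem in which $c$ is prescribed and the area is free has a long history. Arnold \cite[Problem 1981-9]{Arnold} asked for closed solutions on every Riemannian two-sphere, and Novikov \cite[\S5]{Novikov} for a simple one. Simple solutions were found under curvature assumptions in \cite{Schneider,RosenbergSchneider,SarnataroStryker}. For arbitrary metrics, see \cite{ChengZhou,KetoverLiokumovich}.

With a volume constraint, much less is known beyond minimizers. Mazurowski and Zhou \cite{MazurowskiZhou} developed a min-max theory for hypersurfaces enclosing half of the volume. They asked for such a theory at other volumes, and conjectured that in dimensions $3$ to $7$ every volume is enclosed by two hypersurfaces of constant mean curvature. On a surface, the boundary of an isoperimetric region always solves $(\mathrm P_t)$, but it may be disconnected. If one minimizes among regions of a fixed topological type, the boundary may run into itself, see Hass and Morgan \cite{HassMorgan}. This leaves room for unstable solutions, and leads to the prescribed-area counterpart of Novikov's question.

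\begin{question}\label{q:main}
Does every Riemannian two-sphere contain, for every $t$, a simple closed curve solving $(\mathrm P_t)$? If not, is there at least a solution whose numbers of components and crossings are bounded independently of the metric?
\end{question}

The first part is also the one-dimensional case of the existence problem for Hamiltonian stationary Lagrangians in a given Hamiltonian isotopy class, see Section~\ref{sub:variational}. We do not know of a place where Question~\ref{q:main} is stated in exactly this form, nor of an earlier answer to it.

\subsection{Statement of the nonexistence results}
Both parts of the question have a negative answer, for every value of $t$.

\begin{definition}
For $N\ge1$, let $\mathcal C_N(g)$ be the set of null-homologous multicurves in $(M,g)$ that have at most $N$ components, at most $N$ crossings, and constant geodesic curvature. The constant is arbitrary, but it is the same on all components.
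\end{definition}

\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected, oriented surface, and let $t\in\left]0,1\right[$, $N\ge1$ and $\varepsilon>0$. There are a closed set $\Sigma\subset\R/\Z$ of measure less than $\varepsilon$, with $t\notin\Sigma$, and a nonempty $C^2$-open set $\mathcal U$ of smooth metrics on $M$, such that
\[
a_g(\gamma)\in\Sigma\qquad\text{for all } g\in\mathcal U\text{ and all }\gamma\in\mathcal C_N(g).
\]
In particular, for $g\in\mathcal U$ every solution of $(\mathrm P_t)$ has more than $N$ components or more than $N$ crossings.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $t\in\left]0,1\right[$ and $N\ge1$ there is a real-analytic metric of area $1$ on $S^2$ with the following properties:
\begin{enumerate}[\rm(i)]
\item every smooth domain of area $t$, connected or not, whose boundary has constant geodesic curvature has more than $N$ boundary components;
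\item no simple closed curve of constant geodesic curvature bounds a disc of area $t$;
\item the Hamiltonian isotopy class of a circle bounding a disc of area $t$ contains no Hamiltonian stationary curve.
\end{enumerate}
\end{corollary}

For $t=\frac12$ we obtain spheres whose area is not bisected by any simple closed curve of constant curvature.

\subsection{A discussion of the statement}\label{sub:discussion}
The metrics have to depend on $t$. Indeed, for a fixed metric, isoperimetric regions of small area are nearly round discs \cite{MorganJohnson}; see \cite{PacardXu} for the multiplicity of such small solutions. A bound on the crossings is needed as well: for large $m$, the $m$-fold cover of a small circle enclosing the fraction $t/m$ solves $(\mathrm P_t)$.

The metrics cannot have positive Gauss curvature $K$. In that case an isoperimetric boundary is connected, since otherwise a locally constant normal variation $f\not\equiv0$ of mean zero would have second variation $-\int(K+c^2)f^2<0$. On the other hand $\mathcal U$ is open, so no genericity assumption restores existence.

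Theorem~\ref{thm:main} concerns surfaces and prescribed area only. It does not decide the questions of Arnold and Novikov, or the conjecture of \cite{MazurowskiZhou}.

\subsection{The variational framework}\label{sub:variational}
Solutions of $(\mathrm P_t)$ are the critical points of length under the constraint $a_g=t$, and $c$ is the Lagrange multiplier. An oriented Riemannian surface is K\"ahler, and the Hamiltonian variations of an embedded circle are those whose normal component has mean zero. Hence an embedded circle is Hamiltonian stationary in the sense of Oh \cite{Oh} exactly when its curvature is constant. For the existence of small Hamiltonian stationary Lagrangians in all dimensions, see \cite{JoyceLeeSchoen}.

To exclude all critical points in $\mathcal C_N(g)$, we attach nearly round spheres to the leaves of a tree of long thin tubes. A short multicurve can only separate a few branches of the tree, so the fraction that it encloses is close to a signed sum of a few powers of $\frac12$ or of $\frac13$. A long multicurve has $c$ close to $0$, by the Gauss--Bonnet formula. Inside each sphere it must then follow a fixed finite graph of geodesics, and the enclosed fraction is close to a finite set.

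Tree-shaped surfaces, and the fact that cutting a tree in a given proportion requires many edges, come from work on long sweepouts and long bisecting cycles, see Frankel and Katz \cite{FrankelKatz} and Liokumovich \cite{Liokumovich}. Such arguments deal with short curves. The additional point here is to control the area enclosed by critical curves of arbitrary length.

\section{Notation and preliminary facts}

\subsection{Notation}
We write $|E|_g$ for the area of a set $E$, $L_g(\gamma)$ for the total length of a multicurve, and $K_g$ for the Gauss curvature. The unit round metric on $S^2\subset\R^3$ is denoted by $b_*$. Crossings of an arc are defined as for multicurves. A \emph{geodesic loop at $p$} is a nonconstant geodesic segment with both endpoints equal to $p$. The integer $N\ge 1$ is fixed from now on, and
\[
W=3N.
\]

\subsection{Length and curvature}

\begin{lemma}\label{lem:GB}
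Let $\gamma\in\mathcal C_N(g)$ have curvature $c$. Then $\gamma$ has a winding function with $0\le w\le W$, and
\begin{equation}\label{eq:GB}
|c|\,L_g(\gamma)\le C_0+W\int_M|K_g|\dd A_g,
\end{equation}
where $C_0$ depends only on $N$ and $\chi(M)$.
\end{lemma}

\begin{proof}
Mark the points of $S$ that belong to a crossing, and one further point on each component. The marks divide $S$ into $E\le3N$ arcs, whose interiors are embedded disjointly by $\gamma$. Thus $\gamma(S)$ is a graph with $E$ edges and $V\le E$ vertices. Call \emph{faces} the components of its complement. The function $w$ has a constant value $w_F$ on each face $F$, and its value on the left of an edge exceeds its value on the right by $1$.

The dual graph is connected and has $E$ edges. Hence there are at most $E+1$ faces, and any two values of $w$ differ by at most $E\le W$. We normalize $\min w=0$.

Cutting $M$ along the graph turns each face into a compact connected surface with nonempty piecewise smooth boundary. There are $2E$ corners in total, each with exterior angle in $[0,\pi]$; the value $\pi$ corresponds to a cusp. We have $\chi(F)\le1$ and
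\[
\sum_F\chi(F)=\chi(M)-V+E\ge\chi(M),
\]
so that $\sum_F|\chi(F)|\le2(E+1)+|\chi(M)|$. If $\Theta_F$ is the sum of the exterior angles of $F$, the Gauss--Bonnet formula reads
\[
\int_{\partial F}k_g\dd s=2\pi\chi(F)-\Theta_F-\int_FK_g\dd A_g .
\]
Multiply by $w_F$ and sum over the faces. An edge has curvature $c$ as part of the boundary of its left face, and $-c$ as part of the boundary of its right face. The left hand sides therefore add up to $c\,L_g(\gamma)$, and
\[
|c|\,L_g(\gamma)\le W\Big(2\pi\sum_F|\chi(F)|+2\pi E+\int_M|K_g|\dd A_g\Big).\qedhere
\]
\end{proof}

\subsection{Curves on nearly round spheres}
We need two facts about metrics close to $b_*$. The first is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cross}
There are $\Lambda>0$, $c_0>0$ and a $C^2$-open neighborhood $\mathcal V$ of $b_*$ with the following property. If $b\in\mathcal V$, then every unit speed arc of length $\Lambda$ in $(S^2,b)$ with constant geodesic curvature $c\in[-c_0,c_0]$ has more than $N$ crossings.
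\end{lemma}

The second is a classical theorem of Morse.

\begin{theorem}\label{thm:Morse}
Let $L>0$. If the three semi-axes of an ellipsoid in $\R^3$ are pairwise distinct and sufficiently close to $1$, then every closed geodesic of length at most $L$ is a cover of one of the three principal ellipses.
\end{theorem}

\begin{proof}
See \cite[Chapter IX, \S4]{Morse}.
\end{proof}

\section{The auxiliary spheres}\label{sec:aux}
We fix $\Lambda$, $c_0$ and $\mathcal V$ as in Lemma~\ref{lem:cross}. In this section we construct the spheres to be placed at the leaves of the tree. For a metric $b$ on $S^2$ and a point $p$, let $G(b,p)$ be the union of $\{p\}$, of all closed geodesics of length at most $2\Lambda$, and of all geodesic loops at $p$ of length at most $2\Lambda$.

\subsection{A finite graph of geodesics}

\begin{proposition}\label{prop:graph}
There are $b_0\in\mathcal V$ and $p\in S^2$ such that $\Gamma=G(b_0,p)$ is a finite union of geodesic segments. In particular, $\Gamma$ is compact, it has zero area, and $S^2\setminus\Gamma$ has finitely many components.
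\end{proposition}

\begin{proof}
Let $b_0$ be the metric of an ellipsoid with pairwise distinct semi-axes close to $1$, pulled back to $S^2$ by the diagonal linear map. We may assume that $b_0\in\mathcal V$ and that Theorem~\ref{thm:Morse} applies with $L=2\Lambda$. Let $p$ be an endpoint of one of the axes.

The two principal ellipses through $p$ have different lengths $\ell,\ell'$, both close to $2\pi$. We may assume $\ell,\ell'>6$ and $|\ell-\ell'|<1/\Lambda$. Then
\begin{equation}\label{eq:noncomm}
\text{$\ell$ and $\ell'$ have no common positive integer multiple in }\left]0,2\Lambda\right].
\end{equation}
Indeed, $m\ell=m'\ell'\le2\Lambda$ would give $m\ne m'$ and $m<\Lambda$, whence
\[
6<|m-m'|\,\ell'=m\,|\ell-\ell'|<1 .
\]

We claim that
\[
Z=\big\{v\in T_pS^2:\ 0<|v|\le2\Lambda,\ \exp_p(v)=p\big\}
\]
is finite. This follows from the usual dichotomy for geodesic loops of an analytic metric (compare \cite{SoggeZelditch}); here is the argument. The set $Z$ is compact, because $\exp_p$ is injective near $0$. Suppose that it has an accumulation point, with polar coordinates $(r_0,\theta_0)$. Near this point, write $\exp_p$ as a real-analytic map $X(r,\theta)\in\R^2$, using an analytic chart centered at $p$.

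The vector $\xi=\partial_rX(r_0,\theta_0)$ is nonzero. By the implicit function theorem, the equation $X\cdot\xi=0$ defines near $(r_0,\theta_0)$ an analytic curve $r=r(\theta)$. This curve contains all nearby points of $Z$. Thus the zeros of the analytic map $\theta\mapsto X(r(\theta),\theta)$ accumulate at $\theta_0$, and this map vanishes identically. Differentiating, we get
\[
r'(\theta)\,\partial_rX+\partial_\theta X=0 .
\]
By the Gauss lemma, $\partial_rX$ is a $b_0$-unit vector orthogonal to $\partial_\theta X$, so $r'\equiv0$. Hence $\exp_p$ equals $p$ on an arc of the circle $|v|=r_0$, and by analyticity on the whole circle. Both ellipses then return to $p$ after length $r_0\le2\Lambda$, contrary to \eqref{eq:noncomm}.

So $Z$ is finite, and $\Gamma$ is a finite union of geodesic segments. Subdivide them into pieces so short that any two meet in a point, in a segment, or not at all. This exhibits $\Gamma$ as a finite embedded graph, and the remaining assertions follow.
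\end{proof}

\subsection{Changing the area without changing the graph}
Let $F_1,\dots,F_s$ be the components of $S^2\setminus\Gamma$, and put $A_0=|S^2|_{b_0}$. Choose a smooth function $\varphi\ge0$ with compact support in $F_1$ and $\int\varphi\dd A_{b_0}=A_0$. For $\delta\ge0$ set
\[
b_\delta=(1+\delta\varphi)\,b_0 .
\]
Passing from $b_0$ to $b_\delta$ increases the area of $F_1$ by $\delta A_0$ and leaves the other $F_\nu$ unchanged.

\begin{lemma}\label{lem:stable}
There is $\delta_0\in\left]0,1\right[$ such that $b_\delta\in\mathcal V$ and $G(b_\delta,p)\subset\Gamma$ for all $\delta\in[0,\delta_0]$.
\end{lemma}

\begin{proof}
The first property holds because $\mathcal V$ is open. If the second fails, there are $\delta_j\to0$ and unit speed $b_{\delta_j}$-geodesics $\sigma_j\colon[0,l_j]\to S^2$, with $l_j\le2\Lambda$, which are not contained in $\Gamma$ and which are either all closed or all loops at $p$.

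Extend them to geodesics on $[0,2\Lambda]$. Along a subsequence, $l_j\to l$ and the extensions converge in $C^1$ to a $b_0$-geodesic $\sigma$. They are then injective on a fixed initial interval, so $l>0$. Thus $\sigma|_{[0,l]}$ is a closed geodesic or a loop at $p$, and it lies in $\Gamma$. For large $j$ the segment $\sigma_j([0,l_j])$ therefore misses $\supp\varphi$. But then it is a closed geodesic or a loop at $p$ for $b_0$, of the same length, and it lies in $\Gamma$. This is a contradiction.
\end{proof}

\section{Proof of the main results}

\subsection{Choice of the parameters}\label{sub:parameters}
Since $\Z[\frac12]\cap\Z[\frac13]=\Z$, we can choose $q\in\{2,3\}$ with $t\notin\Z[\frac1q]$. Let $Y=\{0\}\cup\{\pm q^{-k}:k\ge1\}$, and set
\[
D=\big\{y_1+\dots+y_{qNW}\ \bmod1:\ y_1,\dots,y_{qNW}\in Y\big\}\subset\R/\Z .
\]
As $Y$ is compact and countable, so is $D$. Moreover $t\notin D$. Hence there is $r>0$ such that the closed $r$-neighborhood $D_r$ of $D$ does not contain $t$ and has measure less than $\varepsilon/2$. Choose $d\ge1$ so large that $n=q^d$ satisfies
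\begin{equation}\label{eq:n}
\frac{2(N+1)W}{n}<r .
\end{equation}

Next, for each matrix $\mathbf k=(k_{i\nu})\in\{0,\dots,W\}^{n\times s}$ define
\begin{equation}\label{eq:fk}
f_{\mathbf k}(\delta)=\frac1{(n+\delta)A_0}\Big(k_{11}\,\delta A_0+\sum_{i=1}^n\sum_{\nu=1}^sk_{i\nu}\,|F_\nu|_{b_0}\Big).
\end{equation}
This function has the form $k_{11}+\mathrm{const}/(n+\delta)$. So either it is a constant integer, or it is strictly monotone and bounded on $[0,\delta_0]$. In both cases it is congruent to $t$ modulo $1$ for at most finitely many $\delta$. We may therefore fix $\delta\in[0,\delta_0]$ such that the finite set
\[
\mathcal S=\big\{f_{\mathbf k}(\delta)\bmod1:\ \mathbf k\in\{0,\dots,W\}^{n\times s}\big\}
\]
does not contain $t$.

Let $\Sigma$ be the union of $D_r$ and of a closed neighborhood of $\mathcal S$ that misses $t$ and has measure less than $\varepsilon/2$. Finally, put
\[
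b^{(1)}=b_\delta,\qquad b^{(i)}=b_0\quad(2\le i\le n).
\]

\subsection{Construction of the metrics}
Let $\mathcal T$ be the rooted tree of depth $d$ in which every vertex of depth less than $d$ has $q$ children. Number its leaves from $1$ to $n$. For small $\eta>0$ we associate a surface with boundary to each vertex and each edge.
\smallskip

\emph{Leaves.} Let $z$ be a conformal coordinate for $b_0$, centered at $p$, on a disc disjoint from $\supp\varphi$, and write $b_0=e^{2u}|\mathrm dz|^2$. Fix a smooth function $\zeta\colon[1,2]\to[0,1]$ equal to $0$ near $1$ and to $1$ near $2$. To the leaf $i$ we associate $B_i=S^2\setminus\{|z|<\eta\}$. Its metric is $b^{(i)}$ outside the annulus $\{\eta\le|z|\le2\eta\}$, and $e^{2u_\eta}|\mathrm dz|^2$ on this annulus, where
\[
u_\eta=\zeta\big(|z|/\eta\big)\,u+\big(1-\zeta(|z|/\eta)\big)\log\frac\eta{|z|}.
\]
Near its boundary, $B_i$ is a flat cylinder of circumference $2\pi\eta$. On the annulus we have $|u_\eta|\le C$ and $|\Delta u_\eta|\le C\eta^{-2}$, with $C$ independent of $\eta$. Hence the annulus has area $O(\eta^2)$. Its total absolute curvature, which is the Euclidean integral of $|\Delta u_\eta|$, is bounded.
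\smallskip

\emph{Other vertices.} To the root we associate $M$ with $q$ open discs removed, and to each remaining vertex a sphere with $q+1$ open discs removed. On each of these surfaces, fix a metric that is a product near the boundary, with boundary circles of length $2\pi$, and multiply it by $\eta^2$. The area is $O(\eta^2)$, and the total absolute curvature does not depend on $\eta$.
\smallskip

\emph{Edges.} To each edge $e$ we associate a flat cylinder $Z_e$ of circumference $2\pi\eta$ and length $\eta^{-1/2}$. Its area is $2\pi\eta^{1/2}$.
\smallskip

Glue these surfaces along their boundary circles according to $\mathcal T$, respecting orientations. The result is a connected sum of $M$ with spheres. We identify it with $M$, and obtain a smooth metric $g_\eta$ with the following properties:
\begin{enumerate}[(a)]
\item $\int_M|K_{g_\eta}|\dd A_{g_\eta}\le\tau$, where $\tau$ does not depend on $\eta$;
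\item the edges, the vertices that are not leaves, and the $n$ annuli contribute a total area which tends to $0$ with $\eta$; in particular $|M|_{g_\eta}\to(n+\delta)A_0$;
\item for small $\eta$, any given compact subset of $S^2\setminus\{p\}$ is contained in $B_i$, and $g_\eta=b^{(i)}$ on it.
\end{enumerate}
For large integers $j$ define
\[
\mathcal U_j=\Big\{g:\ \|g-g_{1/j}\|_{C^2}<\tfrac1j,\quad\int_M|K_g|\dd A_g<\tau+1\Big\},
\]
where the norm is computed with $g_{1/j}$. Each $\mathcal U_j$ is $C^2$-open and contains $g_{1/j}$.

In the next two subsections, $j$ runs through a sequence tending to infinity, and we are given
\[
h_j\in\mathcal U_j,\qquad\gamma_j\in\mathcal C_N(h_j).
\]
We denote by $c_j$ and $L_j$ the curvature and the length of $\gamma_j$, and by $w_j$ a winding function with $0\le w_j\le W$. The ratio of the area elements of $h_j$ and $g_{1/j}$ tends uniformly to $1$, so (b) holds for $h_j$ too. By (c), on the $i$-th leaf $h_j\to b^{(i)}$ in $C^2$ on compact subsets of $S^2\setminus\{p\}$.

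\subsection{Short multicurves}

\begin{lemma}\label{lem:short}
If $(L_j)$ is bounded, then $a_{h_j}(\gamma_j)\in D_r$ for all large $j$.
\end{lemma}

\begin{proof}
The projection of $\gamma_j\cap Z_e$ to the axis of $Z_e$ has measure at most $2L_j$, whereas the axis has length $j^{1/2}$. So, for large $j$, each $Z_e$ has a cross-section circle $C_e$ disjoint from $\gamma_j$. Let $w_e$ be the value of $w_j$ on $C_e$.

These circles divide $M$ into compact connected pieces $P_v$, one for each vertex $v$ of $\mathcal T$. Call $v$ \emph{occupied} if $P_v$ meets $\gamma_j$. Each component of $\gamma_j$ lies in a single piece, so at most $N$ vertices are occupied. If $v$ is not occupied, then $w_j$ is constant on $P_v$.

Let $e_i$ be the edge ending at the leaf $i$, and put
\[
x_j=\frac1n\sum_{i=1}^nw_{e_i}\in[0,W].
\]
We claim that $x_j\bmod1$ belongs to $D$. Fix an edge $e_*$ issuing from the root. For an edge $e$, let $e^+$ be the edge preceding it on the path from the root, with the convention $e^+=e_*$ if $e$ issues from the root. Then $w_{e_i}-w_{e_*}$ is the sum of $w_e-w_{e^+}$ over the edges of the path from the root to $i$. If $e$ ends at depth $k(e)$, it belongs to $nq^{-k(e)}$ such paths. Therefore
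\[
x_j=w_{e_*}+\sum_e\big(w_e-w_{e^+}\big)\,q^{-k(e)} .
\]
Both $C_e$ and $C_{e^+}$ lie in the piece of the vertex from which $e$ issues. Thus $w_e=w_{e^+}$ unless this vertex is occupied. The sum consequently has at most $qN$ nonzero terms, with integer coefficients of absolute value at most $W$. The claim follows.

It remains to compare $x_j$ with the enclosed area. The piece of the leaf $1$ has area $(1+\delta)A_0+o(1)$, those of the other leaves have area $A_0+o(1)$, and all remaining pieces have area $o(1)$. On the piece of the leaf $i$ we have $w_j=w_{e_i}$, except for at most $N$ leaves, where $|w_j-w_{e_i}|\le W$. Since $\delta<1$,
\[
\Big|\int_Mw_j\dd A_{h_j}-nA_0x_j\Big|\le2NWA_0+WA_0+o(1).
\]
Also $\big|\,|M|_{h_j}\,x_j-nA_0x_j\big|\le WA_0+o(1)$. Hence
\[
\Big|\frac1{|M|_{h_j}}\int_Mw_j\dd A_{h_j}-x_j\Big|\le\frac{2(N+1)W}n+o(1),
\]
and we conclude by \eqref{eq:n}.
\end{proof}

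\subsection{Long multicurves}

\begin{lemma}\label{lem:avoid}
Assume $L_j\to\infty$. Let $1\le i\le n$, and let $Q\subset S^2\setminus\Gamma$ be compact. Then, for all large $j$, the multicurve $\gamma_j$ does not meet the copy of $Q$ in $B_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:GB} and the definition of $\mathcal U_j$, we have $c_j\to0$. Write $b=b^{(i)}$. By Lemma~\ref{lem:stable}, $b\in\mathcal V$ and $G(b,p)\subset\Gamma$.

Suppose that, along a subsequence, some component of $\gamma_j$ meets $Q$. Let $l_j$ be its length, and parametrize it by an $l_j$-periodic unit speed map $\alpha_j\colon\R\to M$ with $\alpha_j(0)\in Q$. We may assume that $\alpha_j'(0)$ converges to a $b$-unit vector $v$ at a point $x\in Q$. Let $\sigma\colon\R\to S^2$ be the $b$-geodesic with $\sigma'(0)=v$.

If $\sigma$ passed through $p$ both during $[-\Lambda,0]$ and during $[0,\Lambda]$, then $x$ would lie on a loop at $p$ of length at most $2\Lambda$. This is impossible, since $x\notin\Gamma$. So $\sigma(I)$ misses $p$, where $I$ is one of these two intervals. Near $\sigma(I)$ we have $h_j\to b$ in $C^2$. Since $c_j\to0$, continuous dependence for ordinary differential equations shows that $\alpha_j(I)\subset B_i$ for large $j$, and that $\alpha_j\to\sigma$ in $C^1(I)$.

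Assume first that $l_j\le\Lambda$ along a subsequence, and that $l_j\to l$. The $C^1$ convergence makes the $\alpha_j$ injective on a fixed subinterval of $I$, so $l>0$. It also gives $\sigma'(l)=\sigma'(0)$ or $\sigma'(-l)=\sigma'(0)$, according to the choice of $I$. Thus $x$ lies on a closed geodesic of length at most $\Lambda$, which again contradicts $x\notin\Gamma$.

Hence $l_j>\Lambda$ for large $j$, and distinct crossings of the arc $\alpha_j|_I$ are distinct crossings of $\gamma_j$. Choose a smooth $\psi\colon S^2\to[0,1]$ equal to $1$ near $\sigma(I)$ and to $0$ near $p$. The metrics $\psi h_j+(1-\psi)b$ on $S^2$ converge to $b$ in $C^2$, so they belong to $\mathcal V$ for large $j$. With respect to them, $\alpha_j|_I$ has unit speed and curvature $c_j\in[-c_0,c_0]$. By Lemma~\ref{lem:cross} it has more than $N$ crossings, contrary to $\gamma_j\in\mathcal C_N(h_j)$.
\end{proof}

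\begin{lemma}\label{lem:long}
If $L_j\to\infty$, then a subsequence of $a_{h_j}(\gamma_j)$ converges to a point of $\mathcal S$.
\end{lemma}

\begin{proof}
Choose a point $y_\nu$ in each $F_\nu$. By Lemma~\ref{lem:avoid}, for large $j$ the function $w_j$ is defined at the copy of $y_\nu$ in $B_i$. Passing to a subsequence, we may assume that its value there is a number $k_{i\nu}\in\{0,\dots,W\}$ independent of $j$.

Any point $y\in F_\nu$ can be joined to $y_\nu$ by a path in $F_\nu$. Applying Lemma~\ref{lem:avoid} to this path, we find that $w_j(y)=k_{i\nu}$ on the $i$-th leaf for large $j$. Since $\Gamma$ has zero area and $0\le w_j\le W$, dominated convergence and (b) give
\[
\int_Mw_j\dd A_{h_j}\longrightarrow\sum_{i=1}^n\sum_{\nu=1}^sk_{i\nu}\,|F_\nu|_{b^{(i)}},
\qquad|M|_{h_j}\longrightarrow(n+\delta)A_0 .
\]
By \eqref{eq:fk}, the quotient of these limits is $f_{\mathbf k}(\delta)$.
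\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Sigma$ of Section~\ref{sub:parameters} is closed, has measure less than $\varepsilon$, and does not contain $t$. We claim that $\mathcal U=\mathcal U_j$ has the required property for all large $j$.

Otherwise, for infinitely many $j$ there are $h_j\in\mathcal U_j$ and $\gamma_j\in\mathcal C_N(h_j)$ with $a_{h_j}(\gamma_j)\notin\Sigma$. Along a subsequence, the lengths $L_j$ are bounded or tend to infinity. The first case contradicts Lemma~\ref{lem:short}, because $D_r\subset\Sigma$. The second contradicts Lemma~\ref{lem:long}, because $\Sigma$ is a neighborhood of $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main} to $M=S^2$. By polynomial approximation in $\R^3$, the open set $\mathcal U$ contains a real-analytic metric. Rescale it to have area $1$; this affects neither constancy of curvature nor enclosed fractions. The oriented boundary of a domain as in (i) solves $(\mathrm P_t)$ and has no crossings, so it has more than $N$ components. Statement (ii) is a special case of (i). Hamiltonian isotopies preserve the enclosed area, and Hamiltonian stationary circles have constant curvature, so (iii) follows from (ii).
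\end{proof}

\appendix
\section{Auxiliary results: crossings of long arcs}\label{app}
We prove Lemma~\ref{lem:cross} by the Sturm-type argument that is classical for geodesics on positively curved surfaces. Distances between tangent vectors are measured in $TS^2\subset\R^6$.

\begin{proposition}\label{prop:sturm}
There are $\rho>0$, $c_0>0$ and a $C^2$-open neighborhood $\mathcal V$ of $b_*$ with the following property. Let $b\in\mathcal V$, and let $\alpha,\beta\colon[0,6]\to(S^2,b)$ be unit speed arcs with the same constant geodesic curvature $c\in[-c_0,c_0]$. If the distance between $\alpha'(0)$ and $\beta'(0)$ is less than $\rho$, then the two arcs have a point in common.
\end{proposition}

\begin{proof}
Otherwise there are metrics $b_j\to b_*$ in $C^2$, numbers $c_j\to0$, and disjoint arcs $\alpha_j,\beta_j$ of curvature $c_j$ whose initial velocities converge to the same unit vector. Both sequences converge in $C^1$ to an arc of a great circle, of length $6<2\pi$. Choose longitude $x$ and latitude $y$ so that this arc is $\{0\le x\le6,\ y=0\}$, traversed with $x$ increasing.

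For large $j$, the two arcs contain graphs $y=f_j(x)$ and $y=\tilde f_j(x)$ over $[1,5]$, where $f_j,\tilde f_j\to0$ in $C^1$. Both functions solve the same equation
\[
y''=\Phi_j(x,y,y'),
\]
which expresses that the $b_j$-curvature of the graph is $c_j$. The right hand side is a smooth expression in $y'$, $c_j$, the coefficients of $b_j$ and their first derivatives. Hence $\Phi_j$ converges locally in $C^1$ to the right hand side of the geodesic equation of $b_*$, namely
\[
\Phi(x,y,y')=-\sin y\cos y-2(y')^2\tan y .
\]
By the mean value formula, $z_j=f_j-\tilde f_j$ satisfies $z_j''=P_jz_j+Q_jz_j'$, with $P_j\to-1$ and $Q_j\to0$ uniformly on $[1,5]$.

Since the arcs are disjoint, $z_j$ has no zeros. After division by $|z_j(1)|+|z_j'(1)|$, a subsequence converges to a nontrivial solution of $z''+z=0$ that does not change sign on $[1,5]$. This is impossible, because the interval has length $4>\pi$.
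\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Take $\rho$, $c_0$ and $\mathcal V$ from Proposition~\ref{prop:sturm}. Shrinking $\mathcal V$, we may assume that the unit vectors of all $b\in\mathcal V$ lie in a fixed compact subset of $TS^2$. Cover this subset by $m$ sets of diameter less than $\rho$, and put
\[
\Lambda=7\big(m(N+1)+1\big).
\]
Let $\alpha\colon[0,\Lambda]\to S^2$ be an arc as in the lemma. Among the vectors $\alpha'(7k)$, $0\le k\le m(N+1)$, at least $N+2$ belong to the same set of the cover. The corresponding intervals $[7k,7k+6]$ are pairwise disjoint, and by Proposition~\ref{prop:sturm} any two of them have intersecting images. Thus $\alpha$ has at least $\binom{N+2}2>N$ crossings.
\end{proof}

\end{document}
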